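\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}

\title{Levi-flat necks in compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact Levi-flat hypersurfaces with dense leaves which are level sets of a pluriharmonic function, such as those found by Koike and Uehara in K3 surfaces. For every $r\ge3$ and almost every rotation vector in $\R^r$, we prove that such a hypersurface in a compact K\"ahler manifold is pulled back from a surface, unless its Levi foliation is given by a logarithmic $1$-form on a cover of degree at most two. In a simply connected Calabi--Yau manifold it is pulled back from a K3 factor.
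\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Koike and Uehara \cite{KU19,KU22} obtained K3 surfaces, some of them projective, by gluing two pieces of rational surfaces along a region filled by Levi-flat tori with dense leaves. The region is a \emph{neck}: an open set $V$ with a proper pluriharmonic submersion $u\colon V\to(-\varepsilon,\varepsilon)$ whose fibers are connected. The periods of $d^cu$ form a subgroup of $\R$, and we call a basis of this group a \emph{rotation vector} of the neck. This paper determines where necks come from in arbitrary dimension. Apart from logarithmic forms, the only source is dimension two.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is a set $\mathcal{G}_r\subset\R^r$ of full Lebesgue measure with the following property. Let $(V,u)$ be a neck in a connected compact K\"ahler manifold $X$, with rotation vector in $\mathcal{G}_r$. Then at least one of the following holds.
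\begin{enumerate}[label=(\roman*)]
\item There is a compact K\"ahler manifold $X'$ and a generically finite holomorphic map $X'\to X$ of degree at most two, which is a trivial covering over $V$, such that $\del u$ extends from a copy of $V$ to a closed logarithmic $1$-form on $X'$.
\item There is a dominant meromorphic map $\varphi\colon X\dashrightarrow S$ to a normal compact surface, which restricts to a proper holomorphic map from $V$ onto an open set $V_1\subset S$, such that $u$ is the pull-back of a pluriharmonic function on $V_1$.
\end{enumerate}
\end{theorem}

Here a closed logarithmic form is locally the sum of a closed holomorphic form and a constant multiple of $dh/h$ with $h$ holomorphic. The set $\mathcal{G}_r$ is given in Definition~\ref{def:generic} and depends on nothing but $r$. We assume nothing about the topology of the level sets or the geometry of their leaves.

For a neck we put
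\[
\theta:=d^cu=\sqrt{-1}(\delbar-\del)u,\qquad \omega:=\theta-\sqrt{-1}\,du=-2\sqrt{-1}\,\del u,\qquad M:=u^{-1}(0).
\]
The closed holomorphic form $\omega$ defines the Levi foliations of all the level sets. Their leaves are compact if $r=1$, and dense in the level sets if $r\ge2$. The basic examples are the following.
\begin{itemize}
\item[---] Parallel real subtori of codimension one in a complex torus $A$, and circle bundles in $\mathbb{P}(\mathcal{O}\oplus N)$ for a unitary flat line bundle $N$, form necks of type (i). If $A$ is simple and $\dim A\ge3$, its necks are not of type (ii).
\item[---] Suitable necks of $A$ embed in a resolution of $A/\pm1$. There the double cover in (i) is needed.
\item[---] By Arnol'd's theorem, the blow-up $S$ of $\mathbb{P}^2$ at almost any nine points contains a neck around its anticanonical curve. These are the necks glued in \cite{KU19,KU22}, and their rotation vectors are the triples $(1,p,q)$ in the notation used there. For very general points the Levi foliation does not extend to $S$ \cite{Sad}. So $S\times\mathbb{P}^1$ has a neck of type (ii) which is not of type (i).
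\end{itemize}

Our second result shows that, for these rotation vectors, no irreducible Calabi--Yau or hyperk\"ahler manifold of higher dimension can be obtained by gluing along a neck.

\begin{theorem}\label{thm:CY}
Let $X$ be a simply connected compact K\"ahler manifold with trivial canonical bundle, and let $V\subset X$ be a neck with rotation vector in $\mathcal{G}_r$. Then $X=S\times Y$ and $V=V_1\times Y$, where $S$ is a K3 surface and $V_1\subset S$ is a neck.
\end{theorem}

\begin{remark}
Consider a connected, co-oriented, compact real analytic Levi-flat hypersurface whose leaves have no holonomy. It has a rotation vector by \cite{Sac}. If this vector is Diophantine, the Herman--Yoccoz theorem \cite{Yoc} shows that the foliation is defined by a closed analytic $1$-form. Its holomorphic extension defines a neck, so the theorems apply to these hypersurfaces as well.
\end{remark}

Earlier work in dimension at least three mainly excludes Levi-flats under a positivity assumption, on the ambient space \cite{LN,Siu} or on the normal bundle of the foliation \cite{Bru,Bri}. On surfaces, Canales Gonz\'alez \cite{Can} studied the extension of Levi foliations without invariant transverse measure. In a neck the normal bundle is trivial and there is an invariant measure, so these methods do not apply. Lequen \cite{Leq} found necks in almost every K3 surface, and Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} found them in the blow-up of $\mathbb{P}^2$ at any nine points of a smooth cubic. The statements closest to Theorem~\ref{thm:main} are the existence and factorization theorems of Claudon, Loray, Pereira and Touzet \cite{CLPT}, which start from a compact complex hypersurface. We do not classify necks in surfaces, and we do not treat $r=2$. For vectors outside $\mathcal{G}_r$ we have only Remark~\ref{rem:torus}.

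Three of our tools are adapted from the literature: the first-order study of cohomology jump loci of Green and Lazarsfeld \cite{GL}, pluriharmonic solutions of the Dirichlet problem as used by Napier and Ramachandran \cite{NR}, and the Hodge index argument for disjoint divisors, as in Totaro \cite{Tot}. After the preliminaries of Section~\ref{sec:prelim}, we construct closed holomorphic $1$-forms on $V$ in Section~\ref{sec:V}. In Section~\ref{sec:X} we study which forms extend to the two sides of the neck. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rotation vectors}

\begin{definition}\label{def:generic}
Let $\rho=(\rho_1,\dots,\rho_r)\in\R^r$.
\begin{enumerate}
\item $\rho$ is \emph{Diophantine} if there are $c,m>0$ such that $|k\cdot\rho|\ge c|k|^{-m}$ for all $k\in\Z^r\setminus\{0\}$.
\item $\rho$ belongs to $\mathcal{G}_r$ if it is Diophantine, the ratios $\rho_2/\rho_1,\dots,\rho_r/\rho_1$ are algebraically independent over $\Q$, and the curve
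\[
\C^*\ni t\longmapsto(e^{t\rho_1},\dots,e^{t\rho_r})\in(\C^*)^r
\]
is transverse to every smooth locally closed algebraic subvariety defined over $\ol\Q$.
\end{enumerate}
\end{definition}

These conditions are invariant under scaling and under $\mathrm{GL}_r(\Z)$.

\begin{lemma}
The set $\mathcal{G}_r$ has full measure.
\end{lemma}

\begin{proof}
Only transversality needs an argument, and there are countably many subvarieties $\Sigma$ to consider. The curve is transverse to $\Sigma$ exactly when $[\rho]$ is a regular value of the projection $\exp^{-1}(\Sigma)\setminus\{0\}\to\mathbb{P}^{r-1}(\C)$. The critical values of a holomorphic map lie in countably many locally closed complex submanifolds of positive codimension. Each of these meets $\mathbb{P}^{r-1}(\R)$ in a null set.
\end{proof}

\subsection{Leafwise forms}

Both theorems are trivial for surfaces. From now on $X$ has dimension $n\ge3$ and K\"ahler form $\kappa$, and $(V,u)$ is a neck with a Diophantine rotation vector $\rho\in\R^r$, $r\ge3$. Let $\Gamma\subset\R$ be the period group of $\theta$, and let $\F$ be the Levi foliation of $M$. What we say about $M$ applies to every level set of $u$. The space
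\[
\Lambda:=\mathrm{Hom}(\Gamma,\R)\subset H^1(M,\R)
\]
is the smallest rational subspace containing the class of $\theta$.

The density of the leaves and the maximum principle give the following facts, which we use freely. A continuous function on $M$ which is pluriharmonic on the leaves is constant. A meromorphic function $g$ on $V$ with $dg\wedge\omega=0$ is constant. A closed real $1$-form on $M$ which vanishes on the leaves is a constant multiple of $\theta$. We also recall that a holomorphic form on one side of $M$ vanishes if its boundary values do.

Leafwise forms are always smooth on $M$, and \emph{leafwise exact} means $d_\F$ of such a form. For a leafwise form of top degree we write $\int_\F\phi:=\int_M\theta\wedge\phi$. This integral vanishes on leafwise exact forms. For $\phi$ of type $(k,0)$ we have
\begin{equation}\label{eq:pos}
\int_\F\phi\wedge\ol\phi\wedge\kappa^{n-1-k}=0\quad\Longrightarrow\quad\phi=0 .
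\end{equation}

Let $\widetilde M\to M$ be the covering with group $\Gamma$, and write $\theta=dx$ on it. The flow of a vector field on $M$ on which $\theta$ equals $1$ gives $\widetilde M\cong L\times\R_x$, where $L$ maps bijectively onto a leaf.

\begin{lemma}\label{lem:cohom}
Let $\phi$ be a real leafwise closed $1$-form.
\begin{enumerate}
\item If $\phi$ has zero periods on all loops in leaves, then $\phi=w|_\F+d_\F g$ for a closed $1$-form $w$ on $M$ with class in $\Lambda$.
\item If $\phi$ is a uniform limit of leafwise exact forms, then $\phi=d_\F g$.
\end{enumerate}
If $\phi$ depends smoothly on a parameter, so does a suitable $g$.
\end{lemma}

\begin{proof}
(1) Write $\phi=d_\F G$ on $\widetilde M$. The differences $c_\gamma=\gamma^*G-G$ are functions of $x$, and they form a cocycle of $\Gamma$. After subtracting a function of $x$ from $G$, we may assume $c_{\rho_1}=0$. Then every $c_\gamma$ is $\rho_1$-periodic, and the Fourier coefficients satisfy
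\[
\widehat c_\gamma(k)\bigl(e^{2\pi\sqrt{-1}k\gamma'/\rho_1}-1\bigr)=\widehat c_{\gamma'}(k)\bigl(e^{2\pi\sqrt{-1}k\gamma/\rho_1}-1\bigr).
\]
By the Diophantine condition, the numbers $\widehat c_{\rho_2}(k)/(e^{2\pi\sqrt{-1}k\rho_2/\rho_1}-1)$, $k\ne0$, are the coefficients of a smooth periodic function. Subtracting it from $G$ makes every $c_\gamma$ constant, which proves (1). All the steps can be carried out by continuous linear operators.

(2) By (1), it suffices to show that $[w]\in\R\theta$ when $[w]\in\Lambda$ and $w|_\F$ is a uniform limit of leafwise exact forms. Let $\gamma\in\Gamma$ range over a bounded interval of $\R$, and let $\|\gamma\|$ be its word length. Write $\gamma$ as a sum of $\|\gamma\|$ terms $\pm\rho_j$, ordered so that the partial sums stay bounded. This gives a path in $\widetilde M$ of length $O(\|\gamma\|)$, from a base point to its translate by $\gamma$, on which $x$ is bounded. Its projection to $L$ has length $O(\|\gamma\|)$, and the integral of $w$ over the projection is $w(\gamma)+O(1)$. Hence $w(\gamma)=o(\|\gamma\|)$. So $w$ vanishes on the hyperplane $\ker\theta\subset\Gamma\otimes\R$.
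\end{proof}

\'Alvarez L\'opez and Kordyukov \cite{AK} proved the following. For a Riemannian foliation of a closed manifold and any smooth leafwise metric, the space of smooth leafwise forms is
\begin{equation}\label{eq:AK}
\ker\Delta_\F\oplus\ol{\mathrm{im}\,\Delta_\F}=(\ker d_\F\cap\ker d_\F^*)\oplus\ol{\mathrm{im}\,d_\F}\oplus\ol{\mathrm{im}\,d^*_\F},
\end{equation}
with closures taken in the $C^\infty$ topology. We apply this to $\F$ and the metric $\kappa$. By Lemma~\ref{lem:cohom} and the K\"ahler identities, every complex leafwise closed $1$-form $y$ can be written as
\[
y=y^{1,0}+y^{0,1}+d_\F g ,
\]
where $y^{1,0}$ and $\ol{y^{0,1}}$ are uniquely determined closed leafwise holomorphic forms. We use the same notation for classes $y\in H^1(M,\C)$. If $y$ is a real class outside $\R\theta$, then $y^{1,0}\neq0$.

\section{Holomorphic $1$-forms on $M$ and $V$}\label{sec:V}

\begin{lemma}\label{lem:surface}
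Assume that some non-zero closed leafwise holomorphic $1$-form $\eta$ satisfies $\eta\wedge w^{1,0}=0$ for all $w\in\Lambda$. Then Theorem~\ref{thm:main} $(ii)$ holds.
\end{lemma}

\begin{proof}
Represent the classes in $\Lambda$ by closed forms which are leafwise harmonic. Their primitives define a $\Gamma$-equivariant, hence proper, map $h\colon\widetilde M\to\Gamma\otimes\R$. Since $r\ge3$, we can take $w,w'\in\Lambda$ independent modulo $\theta$. On $L$ we have $w'^{1,0}=g\,w^{1,0}$ with $g$ meromorphic and $dg\wedge w^{1,0}=0$. If $g$ is constant, it is not real, and then a complex linear combination of the components of $h$ is a primitive of $w^{1,0}$. In both cases $L$ carries a non-constant meromorphic function whose differential is proportional to $\eta$. The map $h$ is constant on the irreducible components of its fibers, so these components are compact.

Thus a leaf is a union of compact irreducible subvarieties of dimension $n-2$. The leaf is Zariski dense in $X$, and the cycle space of $X$ has countably many irreducible components, all compact \cite{Fuj}. By Baire's theorem, one of these subvarieties belongs to a compact irreducible family which covers $X$. The members of the family are connected. The closed semipositive forms $f(u)\,du\wedge\theta\wedge\kappa^{n-3}$, with $f\ge0$ compactly supported, have integral zero on every member. Hence a member which meets $V$ lies in a leaf.

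By Campana's theorem \cite{Cam}, there is an almost holomorphic fibration of $X$ whose very general fibers are the classes of points joined by chains of members. A class which meets $V$ lies in a leaf. It has dimension $n-2$, because the leaves are not compact. So the family is parametrized by a surface $S$, which we normalize, and the incidence variety maps bimeromorphically onto $X$. This map is finite over $V$, since a curve of members through one point would sweep out a compact hypersurface inside a leaf. It is therefore an isomorphism over $V$. The resulting map $V\to S$ is proper onto an open set, and the local primitives of $\omega$ descend to that set.
\end{proof}

\begin{definition}
The neck is \emph{non-resonant} if
\begin{enumerate}[label=(\alph*)]
\item the complex $(\Omega^\bullet_M\otimes\C,\ d+t\theta\wedge)$ has no cohomology in degree one for any $t\in\C^*$, and
\item every $y\in H^1(M,\R)$ with $\theta\wedge y=0$ in $H^2(M,\R)$ lies in $\R\theta$.
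\end{enumerate}
\end{definition}

The next lemma is the only place where we need more than the Diophantine condition.

\begin{lemma}\label{lem:res}
Assume that $\rho\in\mathcal{G}_r$ and that the neck is resonant. Then there is a complex leafwise closed $1$-form $y$, not leafwise exact, such that $w\wedge y$ is leafwise exact for all $w\in\Lambda$. It satisfies
\begin{equation}\label{eq:prop}
w^{1,0}\wedge y^{1,0}=w^{1,0}\wedge\ol{y^{0,1}}=0\qquad(w\in\Lambda).
\end{equation}
In particular Theorem~\ref{thm:main} $(ii)$ holds.
\end{lemma}

\begin{proof}
Suppose that (a) fails at $t$, and let $y$ represent a non-zero class. The form $y$ is leafwise closed. If $y|_\F=d_\F g$, then $y-(dg+tg\theta)=c\theta$ with $c$ constant. As $c\theta$ is the twisted differential of $c/t$, this is impossible.

The simplicial cochain complexes of $M$, twisted by the characters of $\Gamma$, form an algebraic family over $\mathrm{Hom}(\Gamma,\C^*)=(\C^*)^r$, defined over $\Q$. The Lie algebra of this torus is $\Lambda_\C$. Stratify it by smooth subvarieties defined over $\ol\Q$ on which the differentials have constant rank. Let $\Sigma$ be the stratum through $\exp(-t\theta)$, and let $T\subset\Lambda_\C$ be its tangent space there. The class of $y$ extends to a local holomorphic family of cocycles over $\Sigma$. Differentiating the cocycle equation shows that $w\wedge y$ is zero in twisted cohomology for $w\in T$. So $w\wedge y$ is leafwise exact for $w\in T+\C\theta$. By transversality, $T+\C\theta=\Lambda_\C$.

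Suppose that (b) fails for $y$. Since the ratios of the $\rho_j$ are algebraically independent, the map $H^1(M)\to H^2(M)$ given by multiplication by $v\in\Lambda$ has constant rank for $v$ near $\theta$. So $y$ extends to a smooth family $y(v)$ with $v\wedge y(v)=0$. Differentiating in the direction $w$ gives $w\wedge y\in\theta\wedge H^1(M)$. Again $w\wedge y$ is leafwise exact.

In both cases, integrate $w\wedge y\wedge\kappa^{n-3}$ against the conjugate of $w^{1,0}\wedge y^{1,0}$ and apply \eqref{eq:pos}. Do the same for $\ol y$. This gives \eqref{eq:prop}, and Lemma~\ref{lem:surface} applies.
\end{proof}

\begin{proposition}\label{prop:closed}
If the neck is non-resonant, every leafwise closed $1$-form is the restriction of a closed $1$-form on $M$.
\end{proposition}

\begin{proof}
Let $\phi$ be a real leafwise closed form. Extend it to $M$ and write $d\phi=\theta\wedge\nabla\phi$. Then $\nabla\phi$ is leafwise closed, and it is well defined up to a leafwise exact form. For $a$ in the finitely generated $\C[\Gamma]$-module $A:=H_1(\widetilde M,\C)=H_1(L,\C)$, put
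\[
\pi_a(x):=\int_{a\times\{x\}}\phi .
\]
We have $\pi_{\gamma a}(x)=\pi_a(x-\gamma)$, and the periods of $\nabla\phi$ are the derivatives $\pi_a'$.

For a non-trivial character $\xi$ of $\Gamma$ the groups $H^*(\Gamma,\C_\xi)$ vanish, so $H^1(M,\C_\xi)=\mathrm{Hom}_\Gamma(A,\C_\xi)$. By (a), no character $\exp(t\theta)$ with $t\ne0$ is a common zero of the annihilator $I\subset\C[\Gamma]$ of $A$. In particular $I\neq0$. The functions $\pi_a$ lie in the space
\[
\Bigl\{f\in C^\infty(\R)\ \Big|\ \textstyle\sum c_\gamma f(x-\gamma)=0\ \text{ for all }\sum c_\gamma[\gamma]\in I\Bigr\}.
\]
By Schwartz's theorem \cite{Sch}, a closed translation invariant subspace of $C^\infty(\R)$ is the closed span of the functions $x^je^{tx}$ which it contains. In our space only $t=0$ occurs, and $j$ is bounded because $I\ne0$. Hence the $\pi_a$ are polynomials of bounded degree. By Lemma~\ref{lem:cohom}, some $\nabla^k\phi$ is the restriction of a closed form.

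It remains to see that if $\nabla\psi$ is the restriction of a closed form $y$, then $\psi$ is the restriction of a closed form too. We have $d\psi=\theta\wedge y$, so (b) gives $y=c\theta+dg$. Then $\psi+g\theta$ is closed.
\end{proof}

\begin{proposition}\label{prop:hol}
Assume that the neck is non-resonant. After shrinking $V$, every class in $H^1(M,\R)$ is represented by the real part of a closed holomorphic $1$-form on $V$.
\end{proposition}

\begin{proof}
The flow of a vector field on which $\theta=0$ and $du=1$ identifies $V$ with $M\times(-\varepsilon,\varepsilon)$ and preserves $\F$. Over a smaller interval, extend the family of leafwise metrics to a family parametrized by a circle. Apply \eqref{eq:AK} to $M\times\mathbb{S}^1$, and then Lemma~\ref{lem:cohom} with a parameter. This represents the given class by a closed real form $y$ on $V$ which is harmonic on every leaf.

Let $\beta$ be the $(1,0)$-part of $y$ on $V$. Then $d\beta$ is a purely imaginary $(1,1)$-form vanishing on the leaves, so
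\[
d\beta=\omega\wedge\ol\psi-\ol\omega\wedge\psi+f\,\omega\wedge\ol\omega
\]
with $\psi$ of type $(1,0)$. Differentiating and multiplying by $\omega$ shows that $\psi$ is leafwise closed. On each level set $\nabla\beta=\ol\psi-\psi$, and this is leafwise exact by Proposition~\ref{prop:closed}. Hence $\psi$ vanishes on the leaves, and we may take $\psi=0$. As $d\beta$ is closed, $f$ is then constant on the leaves, and so is a function of $u$. Thus $d\beta=\delbar\del k(u)$ for a real function $k$. The form $2(\beta-\del k(u))$ is as required.
\end{proof}

For a non-resonant neck, let $H$ be the space of closed holomorphic $1$-forms on $V$ modulo $\C\omega$. By the last two propositions, restriction identifies $H$ with the space of closed leafwise holomorphic $1$-forms on $M$. Moreover
\[
\re\colon H\longrightarrow H^1(M,\R)/\R\theta
\]
is an isomorphism. By \eqref{eq:pos}, the form $\langle y,y'\rangle:=\int_\F y\wedge y'\wedge\kappa^{n-2}$ is non-degenerate on $\re H'$ for every complex subspace $H'\subset H$. The orthogonal complement of $\re H'$ again comes from a complex subspace.

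\section{Holomorphic forms on $X^\pm$}\label{sec:X}

Let $\chi$ be a non-decreasing smooth function of $u$, equal to $0$ near $-\varepsilon$ and to $1$ near $\varepsilon$. Extension by zero defines
\[
\delta\colon H^k(M)=H^k(V)\to H^{k+1}(X),\qquad\delta y:=[d\chi\wedge y].
\]
The product of any two classes in the image of $\delta$ is zero. The class $\delta\theta$ is represented by the non-zero semipositive $(1,1)$-form
\[
\alpha:=d\chi\wedge\theta=d\chi\wedge\omega .
\]
By \eqref{eq:pos}, a holomorphic form $\sigma$ on $X$ with $[\sigma\wedge\alpha]=0$ satisfies $\omega\wedge\sigma=0$ on $V$.

\begin{lemma}\label{lem:nonsep}
If $X\setminus M$ is connected, then $\omega$ extends holomorphically to $X$.
\end{lemma}

\begin{proof}
In this case $\delta1\neq0$. Its $(1,0)$-part $\sigma$ satisfies $[\sigma\wedge\alpha]=0$, so $\sigma$ is a non-zero constant multiple of $\omega$ on $V$.
\end{proof}

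For the rest of this section we assume that $M$ separates $X$. Then $X=X^+\cup X^-$ with connected open sets satisfying $X^+\cap X^-=V$. We extend $\chi$ by $1$ on $X^+\setminus V$ and by $0$ on $X^-\setminus V$. Let
\[
B^\pm\subset H^1(M,\R),\qquad R^\pm\subset H^2(M,\R)
\]
be the images of the cohomology of $X^\pm$. These are rational subspaces. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_M\phi=0\qquad\text{for every closed $(2n-1)$-form $\phi$ on $X^+$ or on $X^-$.}
\end{equation}
In particular $\theta\notin B^\pm$. We state the results for $X^+$; they hold equally for $X^-$.

\subsection{Extension of $\omega$}

\begin{lemma}\label{lem:dirichlet}
Let $Y$ be a compact K\"ahler manifold with boundary, whose boundary components are level sets of necks. Let $h$ be a harmonic section of a unitary flat line bundle on $Y$, whose boundary values are smooth and locally constant along the leaves. Then $\del h$ and $\del\ol h$ are holomorphic, and they are proportional to $\omega$ near the boundary.
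\end{lemma}

\begin{proof}
The $(1,1)$-form $\phi:=d\delbar h$ is primitive. So $\|\phi\|^2$ is a constant multiple of
\[
\int_Y\phi\wedge\ol\phi\wedge\kappa^{n-2}=\int_{\del Y}\delbar h\wedge\ol\phi\wedge\kappa^{n-2}.
\]
On $\del Y$ we have $\delbar h=g\theta$ and $\phi=dg\wedge\theta$ for some $g$, so the last integrand vanishes. Hence $h$ is pluriharmonic. The holomorphic forms $\omega\wedge\del h$ and $\omega\wedge\del\ol h$ have zero boundary values.
\end{proof}

\begin{proposition}\label{prop:log}
The following are equivalent.
\begin{enumerate}
\item $\Lambda\subset B^++\R\theta$.
\item $\omega$ is a constant multiple of $dh/h$, where $h$ is a holomorphic section over $X^+$ of a flat line bundle with monodromy $e^{\sqrt{-1}b}$, $b\in H^1(X^+,\R)$.
\item $\omega$ extends meromorphically to $X^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (2). The space $\Lambda\cap B^+$ is a rational hyperplane of $\Lambda$. So there are $t\in\R^*$ and $b\in H^1(X^+,\R)$ such that $t\theta-b$ has periods in $2\pi\Z$ on $M$. Then $f:=\exp(\sqrt{-1}\,t\int\omega)$ is a section over $V$ of the flat bundle defined by $b$. We normalize it by $|f|=1$ on $M$.

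Let $h$ be the harmonic extension of $f|_M$ to the compact domain $Y\subset X^+$ bounded by $M$. By Lemma~\ref{lem:dirichlet}, near $M$ we have $\del h=c\,df$ and $\del\ol h=c'\,d(1/f)$ with constants $c,c'$. Suppose that $cc'\ne0$. Taking the ratio of the two forms shows that $f^2$, and hence $\omega$, is meromorphic on $Y$. Taking their product shows that $\omega^{\otimes2}$ is holomorphic. Then $\omega$ is holomorphic on $Y$, contrary to $\theta\notin B^+$. Therefore $h$ is a holomorphic extension of $f$, or $\ol h$ is a holomorphic extension of $1/f$.

(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1). The polar set $E$ is a compact divisor disjoint from $X^-$. The image of $H^1(X^+\setminus E,\R)$ in $H^1(M,\R)$ is rational and contains $\theta$, so it contains $\Lambda$. Lift $\Lambda$ linearly, and let $D_w$ be the residue divisor of the lift of $w$. Its class in $H^2(X,\R)$ is a fixed multiple of $\delta w$. This class is of type $(1,1)$, has square zero and is orthogonal to $[\alpha]$. By the Hodge index theorem it lies in $\R[\alpha]$.

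Suppose that the class of $D_w$ is zero. Then $D_w=dd^cg$ with $g$ pluriharmonic on $X\setminus E$. The function $g$ is constant on $M$, hence on the compact side of $M$ in $X^-$, and hence everywhere. So $D_w=0$ and $w\in B^+$. Thus $\Lambda\cap B^+$ has codimension at most one in $\Lambda$.
\end{proof}

\subsection{Extension of other forms}

\begin{lemma}\label{lem:HR}
Let $e$ be a closed $(k,1)$-form on $X$, $1\le k\le n$, with $[e\wedge\ol e]=0$. Assume that $\int_Xe\wedge\ol a\wedge\kappa^{n-k}=0$ for all $a\in H^0(X,\Omega^{k-1})$. Then $e=dt$ for a $(k,0)$-form $t$.
\end{lemma}

\begin{proof}
By duality $[e\wedge\kappa^{n-k}]=0$. If $k=n$, this says that $[e]=0$. If $k<n$, it says that $[e]$ is primitive, and the Hodge--Riemann relations give $[e]=0$. Now apply the $\del\delbar$-lemma.
\end{proof}

Let $Z_k$ be the space of closed holomorphic $k$-forms $s$ on $V$ with $\omega\wedge s=0$. Let $Z_k^\pm$ be the subspace of those which extend holomorphically to $X^\pm$.

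\begin{lemma}\label{lem:jump}
For $1\le k\le n$ we have $Z_k=\omega\wedge H^0(X,\Omega^{k-1})+Z_k^++Z_k^-$.
\end{lemma}

\begin{proof}
We use descending induction on $k$. Let $s\in Z_k$. After subtracting an element of the first summand, we may assume that $\int_Ms\wedge\ol a\wedge\kappa^{n-k}=0$ for all $a\in H^0(X,\Omega^{k-1})$. Lemma~\ref{lem:HR} gives $d\chi\wedge s=dt$. The forms
\[
s^+:=t+(1-\chi)s\quad\text{on }X^+,\qquad s^-:=\chi s-t\quad\text{on }X^-
\]
are closed and of type $(k,0)$, hence holomorphic, and $s=s^++s^-$ on $V$. This finishes the case $k=n$.

For $k<n$, induction gives $\omega\wedge s^+=\omega\wedge a+t^++t^-$ with $a\in H^0(X,\Omega^k)$ and $t^\pm\in Z_{k+1}^\pm$. Replacing $s^\pm$ by $s^\pm\mp a$, we may assume $a=0$. Since $t^-\wedge\ol s$ restricts to zero on $M$, \eqref{eq:stokes} gives
\[
\int_\F s^+\wedge\ol{s^+}\wedge\kappa^{n-k-1}=\int_M\bigl(t^+\wedge\ol{s^+}-t^-\wedge\ol{s^-}\bigr)\wedge\kappa^{n-k-1}=0 .
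\]
Hence $\omega\wedge s^\pm=0$.
\end{proof}

In the rest of this section the neck is non-resonant, and $V$ is as in Proposition~\ref{prop:hol}. Then $Z_2=\omega\wedge H$. Put
\[
H^\pm:=\{\eta\in H\mid\omega\wedge\eta\in Z_2^\pm\},\qquad P^\pm:=\{y\in H^1(M,\R)\mid y^{1,0}\in H^\pm\}.
\]
By definition $\theta\in P^\pm$ and $\theta\wedge P^\pm\subset R^\pm$.

\begin{proposition}\label{prop:PB}
We have $H^1(M,\R)=P^+\oplus B^+$, and the summands are orthogonal for $\langle\ ,\ \rangle$.
\end{proposition}

\begin{proof}
Orthogonality follows from \eqref{eq:stokes}. It gives $P^+\cap B^+\subset\R\theta\cap B^+=0$. It remains to show that every $y$ orthogonal to $P^+$ lies in $B^++\R\theta$.

Let $\sigma$ be the $(2,0)$-part of $\delta y$. Since $[\sigma\wedge\alpha]=0$, we have $\sigma=\omega\wedge\eta$ with $\eta\in H^+$. Then
\[
\int_X\sigma\wedge\ol\sigma\wedge\kappa^{n-2}=\int_My\wedge\ol\sigma\wedge\kappa^{n-2}=0,
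\]
so $\delta y$ is of type $(1,1)$. By the Hodge index theorem $\delta y\in\R\,\delta\theta$. The Mayer--Vietoris sequence now gives $y=c\theta+b^++b^-$ with $b^\pm\in B^\pm$. The class $b^-$ is orthogonal to $P^-$. It is also orthogonal to $P^+$, because $y$ and $b^+$ are. By Lemma~\ref{lem:jump} with $k=2$, the orthogonal complement of $P^++P^-$ is spanned by $\theta$ and the image of $H^1(X,\R)$. Hence $b^-\in B^++\R\theta$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $k\in\{1,2\}$, and let $\beta$ be a $k$-form on $V$ which is a sum of products of closed holomorphic and closed antiholomorphic $1$-forms. Assume that its class extends to $X^+$. Then, after shrinking $V$, there is a closed holomorphic $k$-form $\psi$ on $X^+$ such that $\omega\wedge\psi=\omega\wedge\beta^{k,0}$ on $V$.
\end{lemma}

\begin{proof}
After shrinking $V$, we can extend $\beta$ to a smooth closed form on $X^+$. The form $e:=d\beta^{k,0}$ has type $(k,1)$ and vanishes on $V$, so it extends by zero to $X$. Since $\theta\notin B^+$, no non-zero holomorphic $(k-1)$-form on $X$ vanishes on the leaves. By \eqref{eq:pos}, we can therefore choose $a\in H^0(X,\Omega^{k-1})$ such that $e-\alpha\wedge a$ satisfies the orthogonality condition of Lemma~\ref{lem:HR}. The other condition holds too, because $e\wedge\ol e=d(\beta^{k,0}\wedge\ol e)$ and $e\wedge\alpha=\alpha\wedge\alpha=0$. So $e-\alpha\wedge a=dt$. The forms
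\[
\psi^+:=\beta^{k,0}-t+(1-\chi)\,\omega\wedge a,\qquad\psi^-:=t+\chi\,\omega\wedge a
\]
are closed and holomorphic on $X^+$ and $X^-$ respectively. Their sum equals $\beta^{k,0}$ on the leaves.

By Lemma~\ref{lem:jump}, after moving a global form from $\psi^-$ to $\psi^+$, we have $\omega\wedge\psi^-=s^++s^-$ with $s^\pm\in Z_{k+1}^\pm$. Comparing types and using \eqref{eq:stokes}, we obtain
\[
\int_\F\psi^-\wedge\ol{\psi^-}\wedge\kappa^{n-k-1}=\int_M\bigl(s^+\wedge(\ol\beta-\ol{\psi^+})+s^-\wedge\ol{\psi^-}\bigr)\wedge\kappa^{n-k-1}=0 .
\]
Hence $\omega\wedge\psi^-=0$, and we take $\psi=\psi^+$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Idea of proof of Theorem \ref{thm:main}}

A leafwise form coming from $B^+$ extends to $X^+$ as it is. One coming from $P^+$ extends after multiplication by $\omega$. So a product of two forms of the second kind needs the factor $\omega^{\otimes2}$. If such a product also extends without any factor, then $\omega^{\otimes2}$ itself extends.

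To find these products, we apply automorphisms of the field $\C$ to the inclusion $\theta\wedge P^+\subset R^+$. They preserve $R^+$, but they move $\theta$, because the leaves are dense. If all the products obtained in this way vanish, we return to Proposition~\ref{prop:log} or to Lemma~\ref{lem:surface}.

\begin{proposition}\label{prop:key}
Assume that the neck is non-resonant and that $M$ separates $X$. Then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $\omega$ extends meromorphically to $X^+$.
\item $\omega^{\otimes2}$ extends meromorphically to $X^+$, but $\omega$ does not.
\item There is a non-zero $\eta\in H^+$ with $\eta\wedge w^{1,0}=0$ on the leaves for all $w\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P,B,R$ be the complexifications of $P^+,B^+,R^+$. A field automorphism $\tau$ of $\C$ acts on $H^*(M,\Q)\otimes\C$ by a ring automorphism preserving $B$ and $R$. The classes $\tau(\theta)$ span $\Lambda_\C$, since their span is invariant under all $\tau$ and hence rational.

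By Proposition~\ref{prop:PB}, the space $\tau(P)$ is the graph of a linear map $\ell\colon P\to B$. Write $\tau(\theta)=p+\ell p$ with $p\in P$. Both $p$ and $\ell$ depend on $\tau$. Applying $\tau$ to $\theta\wedge P\subset R$ gives
\begin{equation}\label{eq:galois}
(p+\ell p)\wedge(q+\ell q)\in R\qquad(q\in P).
\end{equation}

\emph{Case 1: for some $\tau$ and $q$, the forms $\eta_1:=p^{1,0}$ and $\eta_2:=q^{1,0}$ satisfy $\eta_1\wedge\eta_2\neq0$ on the leaves.}
The forms $s_j:=\omega\wedge\eta_j$ extend to $X^+$. Apply Lemma~\ref{lem:ext} to $\ell p$, to $\ell q$ and to \eqref{eq:galois}. We get holomorphic forms $b_1,b_2,\psi$ on $X^+$ with
\[
\omega\wedge(\eta_1+b_1)\wedge(\eta_2+b_2)=\omega\wedge\psi\qquad\text{on }V .
\]
The $1$-forms $\nu$ with $\nu\wedge s_1=\nu\wedge s_2=0$ form a saturated subsheaf of $\Omega^1_{X^+}$ of rank one. It is thus a line bundle $\mathcal{N}$, generated by $\omega$ over $V$. For a local generator $\nu$, write $s_j=\nu\wedge a_j$ with $a_j$ meromorphic, and consider the equation
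\[
\nu\wedge(\lambda a_1+b_1)\wedge(\lambda a_2+b_2)=\nu\wedge\psi
\]
in the unknown $\lambda$. It is a condition on the covector $\nu/\lambda$, independent of the choices. The coefficient $\nu\wedge a_1\wedge a_2$ of $\lambda^2$ is not identically zero. So the equation defines an analytic subset of the $\mathbb{P}^1$-bundle compactifying $\mathcal{N}$, with at most two points over a general point of $X^+$.

This subset contains the graph of $\omega$ over $V$. Take the irreducible component through the graph. If it has degree one over $X^+$, then (A) holds. Otherwise its second branch over $V$ is a non-zero meromorphic form proportional to $\omega$. That form is closed by analytic continuation, so it equals $c\,\omega$ with $c\in\C^*$. The product $c\,\omega^{\otimes2}$ of the two branches is meromorphic on $X^+$. Hence (A) or (B) holds.

\emph{Case 2: $p^{1,0}\wedge q^{1,0}=0$ on the leaves for all $\tau$ and $q$.}
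Assume that (A) fails. By Proposition~\ref{prop:log}, the projection of $\Lambda$ to $P^+/\R\theta$ is non-zero. So $\eta:=p^{1,0}$ is non-zero for some $\tau$, and all elements of $H^+$ are pointwise proportional to $\eta$.

Now let $\tau$ be arbitrary, and let $q,q'\in P$ and $b\in B$. The classes $\theta\wedge q'$, $b$, $\ell p\wedge\ell q$ and \eqref{eq:galois} all extend to $X^+$. By \eqref{eq:stokes},
\[
\int_\F q'\wedge b\wedge(p\wedge q+p\wedge\ell q+\ell p\wedge q)\wedge\kappa^{n-3}=0 .
\]
If $p\notin\C\theta$, take $q'=p$, and let $q$ be the conjugate of a non-zero Hodge component of $p$. If $p\in\C\theta$, take $q'=\eta$ and $q=\ol\eta$. In both cases $q'\wedge p=0$ on the leaves, and $q'\wedge q=\pm\eta'\wedge\ol{\eta'}$ for some non-zero $\eta'\in H^+$. Therefore
\[
\int_\F\eta'\wedge\ol{\eta'}\wedge\ell p\wedge b\wedge\kappa^{n-3}=0\qquad(b\in B).
\]
By Proposition~\ref{prop:PB}, we may choose $b$ equal to $\ol{(\ell p)^{1,0}}$ modulo $\theta$. Then \eqref{eq:pos} gives $\eta'\wedge(\ell p)^{1,0}=0$. Hence $\eta\wedge\tau(\theta)^{1,0}=0$ for every $\tau$, which is (C).
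\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Assume that (ii) fails. By Lemma~\ref{lem:res} the neck is non-resonant, and by Lemma~\ref{lem:nonsep} we may assume that $M$ separates $X$. Lemma~\ref{lem:surface} excludes (C) on both sides. So, by Proposition~\ref{prop:key}, $\omega^{\otimes2}$ extends to a meromorphic section of $\mathrm{Sym}^2\Omega^1_X$.

Its square roots form a subvariety of the projective bundle compactifying $\Omega_X^1$. Let $X'$ be a projective resolution of the irreducible component containing the graph of $\omega$, chosen to be an isomorphism over the smooth locus. Then $X'$ is K\"ahler, has degree at most two over $X$, and is a trivial covering over $V$. The form $\omega$ extends meromorphically from a copy of $V$ to $X'$. Finally apply Lemma~\ref{lem:nonsep} to this copy if it does not separate $X'$, and Proposition~\ref{prop:log} on both of its sides if it does. The extension is logarithmic, so (i) holds. \qed

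\begin{remark}\label{rem:torus}
The proof applies to every non-resonant neck with a Diophantine rotation vector and $r\ge3$. This includes the case where $M$ is diffeomorphic to a torus, as in \cite{KU22}, since (a) and (b) then hold automatically.
\end{remark}

\subsection{Proof of Theorem \ref{thm:CY}}

Let $\Omega$ be a holomorphic volume form on $X$. Write $\Omega=\omega\wedge\Omega_\F$, where $\Omega_\F$ is a leafwise volume form. Since $X$ is simply connected, $M$ separates it.

\emph{Step 1: the neck is non-resonant.}
Let $\eta\ne0$ be a closed leafwise holomorphic $1$-form on a level set. The form $\ol\eta$ is not an $L^2$-limit of leafwise $\delbar$-exact forms, so neither is $\ol\eta\wedge\Omega_\F$. By \eqref{eq:AK} and the K\"ahler identities, the latter has a non-zero harmonic part. It therefore pairs non-trivially with the conjugate of a closed leafwise holomorphic $(n-2)$-form. Write that form as $\iota_v\Omega_\F$. Then $v$ is a leafwise holomorphic vector field preserving $\Omega_\F$, and the constant $\eta(v)$ is non-zero.

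In particular $\eta$ has no zeros, and so pointwise proportional forms of this kind are linearly dependent. Suppose that the neck is resonant, and take $y$ as in Lemma~\ref{lem:res}. By \eqref{eq:prop} and $r\ge3$, there is an $\eta$ with $\Lambda/\R\theta=\re(\C\eta)$ and $y^{1,0}+y^{0,1}\in\C\eta+\C\ol\eta$. Then $\int_\F w\wedge y\wedge\kappa^{n-2}\neq0$ for some $w\in\Lambda$, although $w\wedge y$ is leafwise exact. This is a contradiction.

\emph{Step 2: case {\rm(A)} of Proposition~\ref{prop:key} does not occur.}
Suppose that it does, and take $h$ as in Proposition~\ref{prop:log}. As $H^1(X)=0$, we have $H^1(X^+,\R)\cong B^+$. By Proposition~\ref{prop:PB} and Lemma~\ref{lem:ext}, this space has a basis consisting of the real and imaginary parts of closed holomorphic forms $b_1,\dots,b_m$ on $X^+$. They define a holomorphic map $a\colon X^+\to A$ to a compact complex torus, and $h$ is a section of $a^*N$ for a flat bundle $N$ on $A$. By the maximum principle, $(a,h)$ is a proper map from $X^+$ to a disc bundle in $N$, and $V$ is the preimage of an annulus bundle $V_A$. By Step~1 it is a submersion on $V$.

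The form $\Omega/(\omega\wedge b_1\wedge\dots\wedge b_m)$ is a holomorphic volume form on each fiber $F$ of $V\to V_A$. Its class $\Pi\in H^*(F,\C)$ is a holomorphic function on the universal cover of $V_A$. The flows of the fields $v$ of Step~1 cover all translations of $A$. They map fibers biholomorphically to fibers and preserve these volume forms. So $\Pi$, and the Hodge metric defined by $[\kappa]$ on $H^*(F,\R)$, depend only on $z=\int\omega$.

A loop $g$ in $V_A$ translates $z$ by the real number $\theta(g)$. The loops with $|\theta(g)|\le1$ therefore act on $H^*(F,\R)$ by integral matrices of bounded norm, and there are finitely many such matrices. Since the values of $\theta$ are dense, the loops which act trivially give a non-discrete group of periods of $\Pi(z)$. Hence $\Pi$ is constant.

Take a smooth fiber of $a$, and let $Z$ be the union of its components which meet $V$. Then $h$ maps $Z$ properly onto a disc centered at $0$. Push forward the measure $|\Omega/(b_1\wedge\dots\wedge b_m)|^2$ from $Z$ to the disc. Since $\Pi$ is constant, the result is $c\,|dh/h|^2$ on an annulus, with $c>0$. Its density is real analytic outside the discrete set of critical values, so the same formula holds near $0$. The mass near $0$ is then infinite, which contradicts properness.

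\emph{Step 3: $\Lambda\subset P^+$.}
In case (C), Step~1 gives $w^{1,0}\in\C\eta\subset H^+$ for all $w\in\Lambda$, as required.

In case (B), the square roots of $\omega^{\otimes2}$ form a connected double cover of the compact domain in $X^+$ bounded by $M$. Let $Y$ be an equivariant K\"ahler resolution of this cover. Its boundary consists of two copies of $M$, exchanged by the covering involution. Apply Lemma~\ref{lem:dirichlet} to the harmonic function with boundary values $0$ and $1$. It shows that $\omega$ extends holomorphically to $Y$, and the extension is anti-invariant. The anti-invariant part of $H^1(Y,\R)$ is rational, so every $w\in\Lambda$ extends to an anti-invariant class. For $b\in B^+$ the class $\theta\wedge w\wedge b\wedge\kappa^{n-2}$ on $Y$ is thus invariant, and Stokes' theorem gives $2\langle w,b\rangle=0$. By Proposition~\ref{prop:PB}, $w\in P^+$.

\emph{Step 4: the K3 factor.}
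In the same way $\Lambda\subset P^-$. For $w\in\Lambda\setminus\R\theta$, the form $\sigma:=\omega\wedge w^{1,0}$ therefore extends to a non-zero holomorphic $2$-form on $X$, with $\sigma\wedge\sigma=0$. By the Beauville--Bogomolov theorem \cite{Bea}, $X$ is a product of manifolds without holomorphic $2$-forms and of irreducible holomorphic symplectic manifolds. The form $\sigma$ is a linear combination of the symplectic forms of the latter. Since $\sigma\wedge\sigma=0$, it is pulled back from a single two-dimensional factor $S$, which is a K3 surface.

Write $X=S\times Y$. As $\omega\wedge\sigma=0$, the function $u$ is locally constant on $V\cap(\{s\}\times Y)$ for every $s\in S$. Since $u$ is proper and $Y$ is connected, $V=V_1\times Y$ and $u$ is pulled back from $V_1$. \qed

\end{document}
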